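\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\def\bU{{\mathbf U}}\def\bR{{\mathbf R}}\def\bS{{\mathbf S}}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}\def\fk{{\mathfrak k}}
\def\fu{{\mathfrak u}}\def\fz{{\mathfrak z}}\def\fe{{\mathfrak e}}
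\def\red{{\mathrm{red}}}\def\reg{{\mathrm{reg}}}
\def\Coexp{{\mathrm{Coexp}}}

\begin{document}

\title{Lifting derivations along polar discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a stable polar representation, we show that every logarithmic
derivation along the branch divisor has a canonical invariant lift. This
removes the surjectivity hypothesis from the splitting theorem of
Benedetti, Faenzi and Marchesi. We then remove stability as well,
provided that none of eight reflection groups of rank two is a factor of
the Weyl group. Finally, we characterize the polar representations,
stable or not, whose discriminant is a free divisor. They include all
stable periodic gradings, with no condition on the group in degree zero.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is \(\CC\). By the Lefschetz principle, the results
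stated in this introduction then hold over any algebraically closed field
of characteristic zero. Let \(V\) be a vector space of dimension
\(\ell\), and put \(\bU=\CC[V]\). For \(0\ne F\in\bU\), the derivations
preserving the ideal \((F)\) form a module \(\Der_\bU(-\log F)\). It
depends only on the reduced hypersurface defined by \(F\), which is
called \emph{free} when the module is free. By Saito's criterion
\cite{Saito}, \(\ell\) logarithmic derivations form a basis exactly when
the determinant of their coefficients is a reduced equation of the
hypersurface.

The hypersurfaces considered here come from invariant theory. Let \(G\)
be a connected reductive group acting linearly on \(V\). The
representation is \emph{polar}, in the sense of Dadok and Kac \cite{DK},
if for some \(v\) with closed orbit the space
\(\fh=\{x\in V\mid \fg x\subseteq\fg v\}\) has dimension
\(n=\dim V/\!\!/G\). It is \emph{stable} if a general orbit is closed.
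The Weyl group \(W=N_G(\fh)/Z_G(\fh)\) of a polar representation is a
complex reflection group, and restriction identifies \(\bR=\bU^G\) with
\(\bS^W\), where \(\bS=\CC[\fh]\). Let \(\cA\) be the set of reflecting
hyperplanes. For \(H\in\cA\), let \(\alpha_H\) be an equation of \(H\)
and \(m_H\) the order of its pointwise stabilizer \(W_H\). The invariant
\(\delta=\prod_H\alpha_H^{m_H}\) defines the branch divisor of
\(\fh\to\fh/W\). Seen on \(V\), it is denoted by \(\Delta\), and its zero
scheme \(D\) is the \emph{polar discriminant}.

Write \(\chi:V\to V/\!\!/G\) for the quotient map and \(\Der_\bU^\chi\)
for the module of derivations that annihilate \(\bR\). Benedetti, Faenzi
and Marchesi \cite[Theorem~1.1]{BFM} split \(\Der_\bU(-\log\Delta)\) into
\(\Der_\bU^\chi\) and a free module under two hypotheses: \(V\) is
stable, and the restriction map
\[
\pi_G:\Der_\bU^G\to\Der_\bR(-\log\delta)
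\]
is surjective. They check the second one for orthogonal representations
and for stable periodic gradings. Lifting of vector fields in the
orthogonal case goes back to Schwarz \cite{Schwarz}. Surjectivity also
follows from the symplectic Chevalley theorem of Bulois, Lehn, Lehn and
Terpereau \cite[Theorem~1.2]{BLLT} when \(V\) is stable, has finite
generic stabilizer, and is \emph{visible}, that is, has finitely many
orbits in each fibre of \(\chi\). The parallel question for differential
operators is answered in several cases by Bellamy, Levasseur, Nevins and
Stafford \cite{BLNS}.

Our main result says that the second hypothesis follows from the first,
and that the first is unnecessary outside a finite list of rank-two
factors of \(W\). We use the Shephard--Todd numbering, and
\(\Coexp(V)\) denotes the multiset of coexponents of \(W\).

\begin{theorem}\label{thm:main}
Let \(V\) be a polar representation of a connected reductive group
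\(G\). Assume one of the following:
\begin{enumerate}[label=\alph*)]
\item\label{case:stable} \(V\) is stable;
\item\label{case:weyl} no irreducible factor of \(W\) is one of
\(G_8,G_9,G_{10},G_{11},G_{16},G_{17},G_{18},G_{19}\).
\end{enumerate}
Then \(\pi_G\) is surjective, and
\[
\Der_\bU(-\log\Delta)\simeq
\Der_\bU^\chi\oplus\bigoplus_{c\in\Coexp(V)}\bU(-c).
\]
In case \ref{case:stable}, each \(W\)-invariant polynomial vector field
on \(\fh\) extends uniquely to a \(G\)-invariant polynomial vector field
on \(V\). This gives a section of \(\pi_G\) which is a morphism of graded
\(\bR\)-modules and of Lie algebras.
\end{theorem}

The eight groups are the primitive groups of rank two with a reflection
of order four or five. Thus \ref{case:weyl} holds, for example, whenever
\(W\) is irreducible of rank different from two. We do not know whether
these groups give real exceptions; Remark~\ref{rem:open} says what is
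left open.

For freeness there is no excluded case. Call \(V\) \emph{essential} if
\(V^G=0\), the set \(G\fh\) spans \(V\), and \(\fg\) acts faithfully.
Every polar discriminant is the product of an essential one and a vector
space, by Lemma~\ref{lem:factors}. Let
\(\psi:\fg\otimes\bU(-1)\to\Der_\bU\) be the infinitesimal action.

\begin{theorem}\label{thm:free}
For an essential polar representation \(V\) of a connected reductive
group \(G\), the following conditions are equivalent:
\begin{enumerate}[label=\roman*)]
\item\label{free1} the divisor \(D_\red\) is free;
\item\label{free2} \(V\) is stable, and the points with infinite
stabilizer form a subset of codimension at least two;
\item\label{free3} \(Z_G(\fh)\) is finite, and
\(\deg D_\red=\dim G+|\cA|\).
\end{enumerate}
In this case a basis of \(\Der_\bU(-\log\Delta)\) consists of a basis of
\(\psi(\fg)\) and the extensions of a homogeneous basis of
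\(\Der_\bS^W\). In particular,
\[
\Der_\bU(-\log\Delta)\simeq
\fg\otimes\bU(-1)\oplus\bigoplus_{c\in\Coexp(V)}\bU(-c).
\]
\end{theorem}

In \cite[Theorem~1.2]{BFM}, freeness is proved for visible stable
representations of semisimple groups with finite generic stabilizer and
surjective \(\pi_G\). Gradings whose degree-zero group has a torus factor
are left aside in \cite[Remark~6.10]{BFM}. They are covered by the
following consequence.

\begin{corollary}\label{cor:gradings}
Let \(V\) be a visible stable polar representation of a connected
reductive group, with finite generic stabilizer. Then \(D_\red\) is free
of degree \(\dim G+|\cA|\), with the basis described above. This applies
to every stable periodic grading of a semisimple Lie algebra.
\end{corollary}

As in \cite{BLNS}, we work with slices of rank one. A vector field on
\(\fh\) has an obvious lift to \(V\setminus D\), and its poles are those
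of the map sending a vector of such a slice to its semisimple part. In
the stable case this map is the identity, and the proof is short. In
general it does have poles. We bound them using the other hyperplanes
through a flat of codimension two. For reflections of order three, this
relies on Gauss and Codazzi identities modelled on those of the theory of
isoparametric submanifolds.

The paper is organized as follows. Slices are discussed in
\S\ref{sec:prelim}. In \S\ref{sec:lifting} we give a lifting criterion
and treat stable representations. The poles are bounded in
\S\ref{sec:poles}, and Theorem~\ref{thm:main} is proved in
\S\ref{sec:discriminants}. Freeness is the subject of \S\ref{sec:free},
which does not depend on \S\ref{sec:poles}.

\section{Preliminary results}\label{sec:prelim}

Throughout, \(V\) is a polar representation of a connected reductive
group \(G\). We put \(Z=Z_G(\fh)\), \(\fz=\operatorname{Lie}Z\) and
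\(N=N_G(\fh)\). A derivation is identified with a polynomial map
\(V\to V\), and its degree is the degree of this map.

\subsection{Polar representations}

We use the following results of \cite[\S\S1--2]{DK}; see also the
summaries in \cite[\S3]{BLLT} and \cite[\S2.3]{Grinberg}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The closed orbits are those meeting \(\fh\). Restriction
gives \(\bU^G\simeq\bS^W\), and \(\bU\) is a free \(\bR\)-module.
\item\label{P2} There are a maximal compact subgroup \(K\subset G\) and a
\(K\)-invariant Hermitian product \(\langle\,,\rangle\), linear in the
first variable, such that \(\fh\perp\fg\fh\). For \(p\in\fh\), the group
\(G_p\) is the complexification of \(K_p\), so it is closed under
adjoints. Moreover \(N=(N\cap K)Z\).
\item\label{P3} The space \(\fu=(\fh\oplus\fg\fh)^\perp\) is
\(N\)-stable and \(\CC[\fu]^{Z^\circ}=\CC\). The representation is stable
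if and only if \(\fu=0\).
\item\label{P4} For \(p\in\fh\), the slice \((\fg p)^\perp\) is a polar
representation of \(G_p\) and of \(G_p^\circ\), with Cartan subspace
\(\fh\), and the restriction isomorphism holds for both groups. The Weyl
group for \(G_p\) is the stabilizer \(W_p\).
\end{enumerate}
We denote orthogonal projections by \(\pr\).

By \cite[Chapter~6]{OT}, see \cite[Theorem~5.8]{BFM}, restriction to
\(\bR\) identifies \(\Der_\bS^W\) with \(\Der_\bR(-\log\delta)\). This
\(\bR\)-module is free. The degrees of a homogeneous basis are the
coexponents, and their sum is \(|\cA|\).

By \ref{P3}, an invariant \(f\in\bR\) is constant on \(x+\fu\) for
\(x\in\fh\). It is also constant on orbits. So \(d_xf\) vanishes on
\(\fh^\perp\) for general \(x\in\fh\), hence for all \(x\in\fh\). Under
the identification above, this gives
\begin{equation}\label{eq:pi}
\pi_G(\eta)=\pr_\fh\circ\,\eta|_\fh .
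\end{equation}

\subsection{Slices of rank one}

Let \(\fh^\reg\) be the complement of the reflecting hyperplanes. A point
of \(H\in\cA\) is \emph{general} if it lies on no other hyperplane of
\(\cA\). Let \(G_H\) be the pointwise stabilizer of \(H\) in \(G\), with
Lie algebra \(\fg_H\). Choose a unit vector \(\nu_H\in\fh\) orthogonal to
\(H\), take \(\alpha_H=\langle\,\cdot\,,\nu_H\rangle\), and set
\[
V_H=\fg_H\nu_H,\qquad \Sigma_H=\CC\nu_H\oplus V_H\oplus\fu .
\]
For \(A\in\fg_H\) and \(x\in\fh\), we have \(Ax=\alpha_H(x)A\nu_H\). In
particular \(A\mapsto A\nu_H\) identifies \(\fg_H/\fz\) with \(V_H\).
The next lemma is the root space decomposition of
\cite[Theorem~2.12]{DK}, in the form we need.

\begin{lemma}\label{lem:roots}
We have \(G_x=Z\) for \(x\in\fh^\reg\), and \(G_p=G_H\) for general
\(p\in H\). Moreover,
\[
\fg/\fz=\bigoplus_{H\in\cA}\fg_H/\fz,\qquad
\fg\fh=\bigoplus_{H\in\cA}V_H,
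\]
and the second sum is orthogonal. The slice at a general \(p\in H\) is
\(H\oplus\Sigma_H\). The space \(\Sigma_H\) is a \(G_H\)-module, whose
invariants are generated by a form \(\varphi_H\) such that
\(\varphi_H(t\nu_H+u)=t^{m_H}\) for \(u\in\fu\).
\end{lemma}

\begin{proof}
Let \(p\in\fh\). The \(G_p\)-fixed vectors of the slice lie in its Cartan
subspace, hence in \(\fh^{W_p}\). Counting linear invariants with
\ref{P4}, we see that they fill \(\fh^{W_p}\). This gives the assertion
on stabilizers.

Let \(p\in H\) be general. Then \(V_H\subset(\fg p)^\perp\), whereas
\(V_{H'}\subset\fg p\) for \(H'\neq H\). So the \(V_H\) are mutually
orthogonal. The determinant of the map \(\fg/\fz\to\fg\fh\),
\(A\mapsto Ax\), is a form of degree \(\dim\fg\fh\) in \(x\in\fh\), with
no zero on \(\fh^\reg\). At \(x=p+t\nu_H\) it vanishes to order exactly
\(\dim V_H\) in \(t\), because \(V_H\cap\fg p=0\). Thus
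\(\dim\fg\fh=\sum\dim V_H\), and both decompositions follow. The
remaining statements follow from \ref{P3} and \ref{P4}.
\end{proof}

\begin{lemma}\label{lem:regular}
The formula \([g,x,u]\mapsto g(x+u)\) defines isomorphisms
\[
G\times^N(\fh^\reg\times\fu)\simeq V\setminus D,\qquad
G_H\times^{N\cap G_H}(\CC^\times\nu_H\times\fu)\simeq
\{s\in\Sigma_H\mid\varphi_H(s)\ne0\}.
\]
\end{lemma}

\begin{proof}
Both maps are equivariant morphisms of smooth affine varieties, and both
induce isomorphisms of quotients. The closed orbits of the source are
those with \(u=0\). By Lemma~\ref{lem:roots}, the maps are \'etale along
these orbits and send them bijectively onto closed orbits. Such a
morphism is an isomorphism, by Luna's fundamental lemma \cite{Luna}.
\end{proof}

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item\label{local1} An equivariant morphism \(\eta:V\setminus D\to V\)
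is polynomial as soon as its restriction to each \(H\oplus\Sigma_H\) is
polynomial.
\item\label{local2} For \(H\in\cA\), the map \(N\cap G_H^\circ\to W_H\)
is surjective. In particular \(V_H\neq0\).
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible component of \(D\) is \(G\)-stable, so its image under
\(\chi\) is closed. Since \(\chi\) is flat, this image is a component of
the branch divisor. The component of \(D\) contains the closed orbits
over its image, hence every \(H\in\cA\) that maps onto that image. Also,
for general \(p\in H\), the action map
\(G\times(H\oplus\Sigma_H)\to V\) is smooth at \((1,p)\). Therefore the
order of a rational function along a divisor through \(p\) can be read
after pull-back. This proves \ref{local1}.

Let \(e\) be the index of the image of \(N\cap G_H^\circ\) in \(W_H\). By
\ref{P4}, \(\varphi_H\) is the \(e\)-th power of a
\(G_H^\circ\)-invariant. Let \(\delta_H\in\bR\) be the product of the
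\(\alpha_{H'}^{m_{H'}}\) over the \(W\)-orbit of \(H\). On the slice,
\(\delta_H\) is \(\varphi_H\) times a function that does not vanish at
\(p\). By the first paragraph, all multiplicities of the divisor of
\(\delta_H\) on \(V\) are divisible by \(e\). Thus \(\delta_H=h^e\) with
\(h\in\bU\), and \(h\) is invariant because \(G\) is connected. Then
\(h|_\fh\) is \(W_H\)-invariant and vanishes to order \(m_H/e\) along
\(H\), which forces \(e=1\).
\end{proof}

Statement \ref{local2} is the locality property that is assumed in
\cite[\S2.1]{GVX}, where it is identified with
\cite[Conjecture~2]{DK}.

\section{Lifting invariant derivations}\label{sec:lifting}

\subsection{A lifting criterion}

By Lemma~\ref{lem:regular}, there is a \(G_H\)-equivariant rational map
\[
j_H:\Sigma_H\dashrightarrow\Sigma_H,\qquad
j_H\bigl(g(t\nu_H+u)\bigr)=g\,t\nu_H,
\]
regular where \(\varphi_H\neq0\). We call it the \emph{semisimple part}.
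Let \(k_H\ge0\) be the least integer such that \(\varphi_H^{k_H}j_H\) is
polynomial. It depends only on the \(W\)-orbit of \(H\).

\begin{example}
Let \(\mathrm{GL}_a\times\mathrm{GL}_b\) act on triples \((\xi,A,v)\),
where \(\xi\) is a row vector, \(A\) an \(a\times b\) matrix and \(v\) a
column vector. The basic invariant is \(\xi Av\), and the semisimple part
is \((\xi,\,Av\xi A/(\xi Av),\,v)\). So \(k_H=1\) if \(a,b\ge2\).
\end{example}

For \(\theta\in\Der_\bS^W\) and \(a\in\bR\), Lemma~\ref{lem:regular} also
gives an equivariant morphism
\[
\eta_{\theta,a}:V\setminus D\to V,\qquad
\eta_{\theta,a}\bigl(g(x+u)\bigr)=g\bigl(\theta(x)+a(x)u\bigr).
\]

\begin{proposition}\label{prop:criterion}
Assume that \(\alpha_H^{m_Hk_H}\) divides
\(\theta(\alpha_H)/\alpha_H-a\) in \(\bS\), for every \(H\in\cA\). Then
\(\eta_{\theta,a}\) is polynomial and \(\pi_G(\eta_{\theta,a})=\theta\).
In particular, \(\pi_G\) is surjective if all the \(k_H\) vanish.
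\end{proposition}

\begin{proof}
Fix \(H\), put \(m=m_H\), and write \(x=y+t\nu_H\) with \(y\in H\). By
\(W_H\)-invariance,
\[
\theta(x)=\theta_0(y,t^m)+b(y,t^m)\,t\nu_H,\qquad a(x)=a(y,t^m),
\]
where \(\theta_0\) is a polynomial map with values in \(H\), and
\(b=\theta(\alpha_H)/\alpha_H\). A point of the slice outside \(D\) has
the form \(y+s\) with \(s=g(t\nu_H+u)\) and \(g\in G_H\). Hence
\begin{equation}\label{eq:slice}
\eta_{\theta,a}(y+s)=\theta_0+a\,s+(b-a)\,j_H(s),
\end{equation}
with \(\theta_0\), \(a\) and \(b\) evaluated at \((y,\varphi_H(s))\). By
assumption \(\varphi_H^{k_H}\) divides \(b-a\), so this is polynomial.
We conclude by Lemma~\ref{lem:local} and \eqref{eq:pi}.
\end{proof}

\subsection{Stable polar representations}

\begin{corollary}\label{cor:stable}
If \(V\) is stable, each \(\theta\in\Der_\bS^W\) is the restriction of a
unique \(\widetilde\theta\in\Der_\bU^G\). The map
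\(\theta\mapsto\widetilde\theta\) is a section of \(\pi_G\), and a
morphism of graded \(\bR\)-modules and of Lie algebras.
\end{corollary}

\begin{proof}
Here \(\fu=0\), so \(j_H\) is the identity and \(k_H=0\). Take
\(\widetilde\theta=\eta_{\theta,0}\). It is unique because \(G\fh\) is
dense. For vector fields tangent to \(\fh\), restriction to \(\fh\)
respects degrees, multiplication by \(\bR\) and brackets. The last
assertions therefore follow from uniqueness.
\end{proof}

The section need not be an inverse of \(\pi_G\). For \(\mathrm{SO}_2\)
acting on \(\CC^2\), the infinitesimal rotation lies in \(\ker\pi_G\).

\subsection{Irreducible factors of the Weyl group}

Write \(W=W_1\times\dots\times W_r\) and
\(\fh=\fh_0\oplus\fh_1\oplus\dots\oplus\fh_r\), where \(\fh_0=\fh^W\) and
\(W_i\) acts irreducibly on \(\fh_i\). This sum is orthogonal. Let
\(V^{(i)}\) be the span of \(G\fh_i\). The first step in the proof of
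Lemma~\ref{lem:roots}, with \(p=0\), gives \(V^{(0)}=\fh_0=V^G\). The
following lemma is analogous to the splitting of polar representations of
compact groups in \cite{Dadok}.

\begin{lemma}\label{lem:factors}
The submodules \(V^{(i)}\) are mutually orthogonal. Any sum of them is
polar, with the corresponding sum of the \(\fh_i\) as Cartan subspace and
the corresponding product of the \(W_i\) as Weyl group. The polynomial
\(\Delta\) is pulled back from \(V^{(1)}\oplus\dots\oplus V^{(r)}\). If
\(\pi_G\) is surjective for \(V^{(1)},\dots,V^{(r)}\), then it is
surjective for \(V\).
\end{lemma}

\begin{proof}
Let \(x\in\fh_i\) and \(y\in\fh_j\), with \(i\neq j\). Each \(H\in\cA\)
contains \(x\) or \(y\), so \(\fg=\fg_x+\fg_y\) by
Lemma~\ref{lem:roots}. Thus \(G_yG_x\) is dense in \(G\). As \(G_y\) is
closed under adjoints, \(\langle gx,y\rangle=\langle x,y\rangle=0\) for
\(g\in G_yG_x\), hence for all \(g\). This proves orthogonality.

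Let \(V'\) be a sum of some of the \(V^{(i)}\), with corresponding
\(\fh'\) and \(W'\). The projection \(\pr_{V'}\) is equivariant and maps
\(\fh\) onto \(\fh'\). Pulling back invariants along it, and restricting
invariants to \(V'\), we get \(\CC[V']^G\simeq\CC[\fh']^{W'}\). This also
gives the statement about \(\Delta\). For general \(x\in\fh'\), we have
\(\fg x=\bigoplus_{H\not\supset\fh'}V_H=\fg\fh'\). Any \(v\in V'\) with
\(\fg v\subseteq\fg x\) lies in \(\fh\cap V'=\fh'\). So \(\fh'\) is a
Cartan subspace of \(V'\), and its Weyl group is \(W'\).

Finally, the \(\bR\)-module \(\Der_\bS^W\) is generated by the constant
fields in \(V^G\) and the \(W_i\)-invariant fields on the \(\fh_i\). If
\(\eta\) lifts one of the latter to \(V^{(i)}\), then
\(\eta\circ\pr_{V^{(i)}}\) lifts it to \(V\).
\end{proof}

There is a second way to remove the poles in \eqref{eq:slice}. It works
for any irreducible Weyl group.

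\begin{proposition}\label{prop:vertex}
Assume that \(W\) is irreducible, that \(G\fh\) spans \(V\), and that
\(G\fu\) does not span \(V\). Then \(\pi_G\) is surjective.
\end{proposition}

\begin{proof}
Let \(L\neq0\) be the orthogonal projection onto the submodule
\((G\fu)^\perp\). Since \(s-j_H(s)\in G\fu\), we have \(Lj_H(s)=Ls\). By
\eqref{eq:slice} and Lemma~\ref{lem:local}, the field
\(L\circ\eta_{\theta,0}\) is polynomial. By Schur's lemma,
\(\pr_\fh\circ L|_\fh\) is a scalar \(\lambda\). It is non-zero, because
\(\lambda|x|^2=|Lx|^2\) for \(x\in\fh\), and \(L\fh\neq0\). By
\eqref{eq:pi}, \(\pi_G(L\circ\eta_{\theta,0})=\lambda\theta\).
\end{proof}

\section{Poles of the semisimple part}\label{sec:poles}

\subsection{Shape operators}

For \(A\in\fg_H\) and \(u\in\fu\), the vector \(Au\) lies in \(\Sigma_H\)
and is orthogonal to \(\fh\), so it lies in \(V_H\oplus\fu\). Since
\(\fz\) preserves \(\fu\), we can define a \(Z\)-equivariant linear map
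\[
\sigma_H:\fu\to\End(V_H),\qquad
\sigma_H(u)(A\nu_H)=\pr_{V_H}(Au).
\]
Let \(\fk_H\) be the Lie algebra of \(K\cap G_H\), and put
\(E_H=\fk_H\nu_H\).

\begin{lemma}\label{lem:shape}
Let \(H\in\cA\).
\begin{enumerate}[label=\roman*)]
\item\label{shape1} The space \(E_H\) is a real form of \(V_H\), on which
the Hermitian product is real. In an orthonormal basis of \(E_H\), each
\(\sigma_H(u)\) is a symmetric matrix, and \(\sigma_H(u)^{m_H-1}=0\).
\item\label{shape2} We have \(k_H\le m_H-2\).
\item\label{shape3} If \(\sigma_H=0\), then \(k_H=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index \(H\) from \(m\), \(\nu\), \(\varphi\), \(j\) and
\(\sigma\). The traces of the powers of \(\sigma(u)\) are \(Z\)-invariant
functions of \(u\), so \(\sigma(u)\) is nilpotent by \ref{P3}. Let
\(s=t\nu+u\) with \(t\ne0\). For \(A\in\fg_H\), we have
\(As\equiv(t+\sigma(u))A\nu\) modulo \(\fu\). Since \(d_s\varphi\) kills
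\(\fu\) and \(\fg_Hs\), it follows that
\begin{equation}\label{eq:dphi}
d_s\varphi=mt^{m-1}\langle\,\cdot\,,\nu\rangle .
\end{equation}
In particular, \(\fu\) lies in the kernel of the Hessian \(h_s\) of
\(\varphi\) at \(s\).

Define a bilinear form on \(V_H\) by
\(q(A\nu,w)=-\langle Aw,\nu\rangle\). Differentiating the identity
\(d_s\varphi(As)=0\) in the direction \(w\in V_H\), we get
\(h_s((t+\sigma(u))v,w)=mt^{m-1}q(v,w)\) for \(v\in V_H\). Hence
\[
h_s(v,w)=m\sum_{i\ge0}(-1)^it^{m-2-i}\,q(\sigma(u)^iv,w).
\]
The left side is symmetric in \(v,w\) and polynomial in \(t\). So \(q\)
is symmetric, \(\sigma(u)\) is symmetric with respect to \(q\), and
\(q(\sigma(u)^{m-1}v,w)=0\). For \(v\in E_H\), we have
\(q(v,w)=\langle w,v\rangle\). Thus the Hermitian product is real on
\(E_H\), where it agrees with \(q\). As \(E_H\) spans \(V_H\), this
proves \ref{shape1}.

Define a polynomial on \(\Sigma_H^\vee\) by
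\(\varphi^\vee(\langle\,\cdot\,,s\rangle)=\overline{\varphi(s)}\). It is
invariant under \(K\cap G_H\), hence under \(G_H\). By \eqref{eq:dphi},
its differential at \(\tau\langle\,\cdot\,,\nu\rangle\) is the vector
\(m\tau^{m-1}\nu\). So the equivariant polynomial map
\(d\varphi^\vee\circ d\varphi\) sends \(t\nu+u\) to
\(m^mt^{(m-1)^2}\nu\). It is therefore equal to \(m^m\varphi^{m-2}j\),
which proves \ref{shape2}.

If \(\sigma=0\), then \(\fu\) is \(G_H^\circ\)-stable. The projection of
\(\Sigma_H\) onto \(\CC\nu\oplus V_H\) is then
\(G_H^\circ\)-equivariant, and it agrees with \(j\) on the dense set
\(G_H^\circ(\CC^\times\nu+\fu)\). This proves \ref{shape3}.
\end{proof}

Now let \(F\subset\fh\) be an intersection of two distinct reflecting
hyperplanes, and let \(\cA_F\) be the set of hyperplanes of \(\cA\)
containing \(F\). By Lemma~\ref{lem:roots}, the annihilator of \(F\) in
\(\fg\) is \(\fg_F=\sum_{H\in\cA_F}\fg_H\). Fix \(H\in\cA_F\) and
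\(p\in H\setminus F\). Then
\[
M=\fg_Fp=\bigoplus_{H'\in\cA_F\setminus\{H\}}V_{H'}
\]
is a \(G_H\)-module orthogonal to \(\Sigma_H\). We define a
\(G_H\)-equivariant linear map
\[
C:\Sigma_H\to\End(M),\qquad C(s)(Ap)=\pr_M(As)\quad(A\in\fg_F).
\]
It is well defined, since \(Ap=0\) implies \(A\in\fg_H\), and then
\(As\in\Sigma_H\). For \(u\in\fu\), the operator \(C(t\nu_H+u)\)
preserves each \(V_{H'}\), and
\begin{equation}\label{eq:C}
C(t\nu_H+u)|_{V_{H'}}=
\frac{t\,\alpha_{H'}(\nu_H)+\sigma_{H'}(u)}{\alpha_{H'}(p)} .
\end{equation}

\subsection{Imprimitive groups}

\begin{proposition}\label{prop:imprimitive}
Let \(W=G(de,e,n)\), with \(d\ge3\) and \(n\ge2\). Then \(k_H\le e\) for
each coordinate hyperplane \(H\), and \(\pi_G\) is surjective.
\end{proposition}

\begin{proof}
Put \(m=de\). The standard coordinates \(x_i\) on \(\fh\) may be taken
orthonormal. The hyperplanes \(x_i=0\) have order \(d\). The other ones,
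\(x_j=\zeta x_i\) with \(\zeta^m=1\), have order two, so both
\(\sigma_H\) and \(k_H\) vanish for them by Lemma~\ref{lem:shape}.

Take \(H=\{x_1=0\}\) and \(F=\{x_1=x_2=0\}\), and let \(\nu_H\) and \(p\)
be the first two basis vectors. By \eqref{eq:C}, the operator
\(C(t\nu_H+u)\) is the scalar \(-\zeta t\) on the summand attached to
\(x_2=\zeta x_1\), and this summand is non-zero by
Lemma~\ref{lem:local}. On the summand attached to \(H'=\{x_2=0\}\) it is
\(\sigma_{H'}(u)\), whose \((d-1)\)-th power vanishes. By equivariance,
\[
C(s)^{m+1}=(-1)^m\varphi_H(s)^e\,C(j_H(s)),\qquad
\tr C(s)^m=\kappa\,\varphi_H(s)^e,
\]
with \(\kappa\neq0\). The second identity shows that
\(d_{\nu_H}\varphi_H\) vanishes on \(\ker C\). By \eqref{eq:dphi}, this
submodule is orthogonal to \(\nu_H\), hence to the span of
\(G_H\nu_H\). So \(C\) is injective on this span, in which \(j_H\) takes
its values. The first identity now shows that \(\varphi_H^ej_H\) is
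polynomial.

By Saito's criterion, the fields
\(\theta_i=\sum_lx_l^{im+1}\partial/\partial x_l\), for \(0\le i<n\), are
a basis of the logarithmic derivations along \(\cA\). They are invariant,
so they are also an \(\bR\)-basis of \(\Der_\bS^W\). The field
\(\theta_0\) lifts to the Euler field of \(V\). For \(i\ge1\), the
function \(\theta_i(x_l)/x_l=x_l^{im}\) is divisible by \(x_l^{de}\), so
Proposition~\ref{prop:criterion} applies with \(a=0\).
\end{proof}

\subsection{Reflections of order three}

Keep \(F\) as above, and number the elements of \(\cA_F\) as
\(H_1,H_2,H_3,\dots\). We abbreviate the index \(H_j\) to \(j\), and
write
\[
\alpha_j=\lambda_j\alpha_1+\mu_j\alpha_2 .
\]
For \(j\ge3\), both coefficients are non-zero. Matrices are taken in
orthonormal bases of the real spaces \(E_j\), and \((u_k)\) denotes an
orthonormal basis of \(\fu\).

\begin{lemma}\label{lem:gauss}
There are linear maps \(T_j:V_1\otimes V_2\to V_j\), for \(j\ge3\), with
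real matrices and the following properties. For \(u\in\fu\),
\begin{equation}\label{eq:codazzi}
\sigma_j(u)\,T_j=
T_j\bigl(\lambda_j\sigma_1(u)\otimes1+\mu_j\,1\otimes\sigma_2(u)\bigr).
\end{equation}
For all complex symmetric matrices \(X\in\End(V_1)\) and
\(Y\in\End(V_2)\),
\begin{equation}\label{eq:gauss}
\langle\nu_1,\nu_2\rangle\tr X\tr Y
+\sum_k\tr\bigl(\sigma_1(u_k)^*X\bigr)\tr\bigl(\sigma_2(u_k)Y\bigr)
=-2\sum_{j\ge3}\lambda_j\bar\mu_j\tr\bigl(T_j(X\otimes Y)T_j^*\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let \(A\in\fk_1\) and \(B\in\fk_2\), and put \(v=A\nu_1\) and
\(w=B\nu_2\). As \([A,B]\) annihilates \(F\), we can write
\([A,B]=\sum_jA_j\) with \(A_j\in\fk_j\). Put \(t_j=A_j\nu_j\in E_j\).
Applying \([A,B]\) to \(x\in\fh\) gives
\(\alpha_2(x)Aw-\alpha_1(x)Bv=\sum_j\alpha_j(x)t_j\). Hence
\begin{equation}\label{eq:AwBv}
Aw=\sum_j\mu_jt_j,\qquad Bv=-\sum_j\lambda_jt_j .
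\end{equation}
So for \(j\ge3\), the vector \(t_j\) depends only on \(v\) and \(w\). We
set \(T_j(v\otimes w)=t_j\) and extend complex linearly.

Take the \(V_j\)-component of the identity \([A,B]u=ABu-BAu\), for
\(j\ge3\). On the left it is \(\sigma_j(u)t_j\). On the right, use that
\(Bu\equiv\sigma_2(u)w\) and \(Au\equiv\sigma_1(u)v\) modulo \(\fu\), and
that \(A\fu\) and \(B\fu\) are orthogonal to \(V_j\). Then
\eqref{eq:AwBv} yields \eqref{eq:codazzi}.

Since \(A\) and \(B\) are skew-Hermitian,
\begin{equation}\label{eq:skew}
\langle Av,Bw\rangle=\langle Bv,Aw\rangle+\sum_j\langle A_jv,w\rangle .
\end{equation}
By \eqref{eq:AwBv}, the first term on the right is
\(-\sum_{j\ge3}\lambda_j\bar\mu_j|t_j|^2\). In the sum, the terms
\(j=1,2\) vanish, because \(\Sigma_1\perp V_2\) and
\(\Sigma_2\perp V_1\). For \(j\ge3\), choose \(x\in H_2\) with
\(\alpha_1(x)=1\). Then \(\fg x\perp V_2\), so
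\[
0=\langle[A,A_j]x,w\rangle
=\lambda_j\langle At_j,w\rangle-\langle A_jv,w\rangle
=-\lambda_j\bar\mu_j|t_j|^2-\langle A_jv,w\rangle .
\]
Thus the right side of \eqref{eq:skew} is
\(-2\sum_{j\ge3}\lambda_j\bar\mu_j|t_j|^2\).

On the left side, \(Av\in\Sigma_1\) and \(Bw\in\Sigma_2\), so only the
components in \(\fh\) and \(\fu\) contribute. For \(Av\), they are given
by \(\langle Av,\nu_1\rangle=-|v|^2\) and
\(\langle Av,u_k\rangle=-\overline{v^t\sigma_1(u_k)v}\), and likewise for
\(Bw\). This proves \eqref{eq:gauss} for \(X=vv^t\) and \(Y=ww^t\). The
general case follows by bilinearity.
\end{proof}

Let \(W_F\) be the pointwise stabilizer of \(F\) in \(W\). It is a
reflection group on \(\fh/F\), with hyperplanes \(\cA_F\). If \(W_F\) is
\(G_4\), \(G_5\) or \(G_{20}\), then all its reflections have order
three. The points \(H_j/F\) of the sphere \(\PP(\fh/F)\) are then the
vertices of a regular tetrahedron, cube or dodecahedron, respectively,
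and \(W_{H_j}\) acts by rotations about the corresponding vertex; see
\cite[Chapter~6]{LT}. For \(G_5\), the two orbits of vertices are the two
tetrahedra inscribed in the cube.

\begin{proposition}\label{prop:three}
If \(W_F\) is \(G_4\) or \(G_{20}\), then \(\sigma_H=0\) for all
\(H\in\cA_F\). If \(W_F=G_5\), then \(\sigma_H=0\) for all \(H\) in at
least one of the two orbits.
\end{proposition}

\begin{proof}
Let \(\fu_j\) be the orthogonal complement of \(\ker\sigma_j\) in
\(\fu\). By \ref{P2}, the group \(N\) permutes these spaces as it
permutes the hyperplanes. We number the hyperplanes so that \(H_1\) and
\(H_2\) are the ends of an arbitrarily chosen edge.

\smallskip\noindent
\emph{Step 1: a sign.} Fix \(u\in\fu\) and \(j\ge3\). Put
\(e_1=\lambda_j\sigma_1(u)\otimes1\) and
\(e_2=\mu_j\,1\otimes\sigma_2(u)\). We claim that
\[
g_j:=-\tr(T_je_2^*e_1T_j^*)
=-\lambda_j\bar\mu_j
\tr\bigl(T_j(\sigma_1(u)\otimes\sigma_2(u)^*)T_j^*\bigr)
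\]
is a non-negative real number.

All the \(\sigma_i(u)\) have square zero, by Lemma~\ref{lem:shape}. So
\eqref{eq:codazzi} gives \(T_je_1e_2=0\). Let \(P_i\) be the orthogonal
projection onto \(\im e_i\). These two projections commute, and their
product is the projection onto \(\im(e_1e_2)\). Hence \(P_1P_2\) vanishes
on \(\im T_j^*\). Transposing \eqref{eq:codazzi}, we see that
\(\im T_j^*\) is stable under \(e_1+e_2\). So for \(\xi\in\im T_j^*\) we
have \(P_2e_1\xi+P_1e_2\xi=0\), and
\[
\langle e_1\xi,e_2\xi\rangle=\langle P_2e_1\xi,P_1e_2\xi\rangle
=-|P_2e_1\xi|^2 .
\]
Summing over the images under \(T_j^*\) of an orthonormal basis of
\(V_j\) proves the claim.

\smallskip\noindent
\emph{Step 2: the spaces \(\fu_1\) and \(\fu_2\) are orthogonal.}
Apply \eqref{eq:gauss} to \(X=\sigma_1(u)^*\) and \(Y=\sigma_2(u)\). The
left side vanishes, since \(\sigma_2(\fu)\) is a linear space of
nilpotent matrices. With \(z_j=\lambda_j/\mu_j\), we obtain
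\begin{equation}\label{eq:phases}
\sum_{j\ge3}\frac{z_j}{\bar z_j}\,g_j=0 .
\end{equation}
The number \(z_j\) is the value at \(H_j\) of the coordinate
\(-\alpha_2/\alpha_1\) on the sphere, which sends \(H_2\) to \(0\) and
\(H_1\) to \(\infty\). Each of the two faces through our edge spans a
plane that cuts off an open cap containing no vertex. In this coordinate,
the two caps are half-planes bounded by lines through \(0\). A rotation
of order three about \(H_2\) carries one cap to the other, so the
half-planes differ by a rotation through \(2\pi/3\). Therefore the
\(z_j\) lie in a closed sector of angle \(\pi/3\), and the
\(z_j/\bar z_j\) lie on an arc of length \(2\pi/3\). By Step~1 and
\eqref{eq:phases}, all the \(g_j\) vanish, for every \(u\).

Now apply \eqref{eq:gauss} to \(X=\sigma_1(u_l)\) and
\(Y=\sigma_2(u_l)^*\), and sum over \(l\). We get \(\tr(Q_1Q_2)=0\),
where \(Q_i\) is the matrix with entries
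\(\tr(\sigma_i(u_k)^*\sigma_i(u_l))\). This matrix is positive
semidefinite, with image \(\fu_i\). Hence \(\fu_1\perp\fu_2\).

\smallskip\noindent
\emph{Step 3: the three neighbours of a vertex have the same space
\(\fu_j\).} Let \(B\in\fk_2\) and \(u'\in\ker\sigma_1\). Write
\(Bu'=B'\nu_2+u''\), with \(B'\in\fg_2\) and \(u''\in\fu\). Equivariance
of the map \(C\) attached to \(H_2\) and \(F\) gives
\[
C(u'')=[B,C(u')]-[B',C(\nu_2)] .
\]
By \eqref{eq:C}, the operators \(C(u')\) and \(C(\nu_2)\) are block
diagonal and are scalar on \(V_1\). So the \((V_1,V_1)\)-block of
\(C(u'')\) is zero, that is, \(u''\in\ker\sigma_1\).

Let \(u\in\fu_1\). Then \(\sigma_2(u)=0\) by Step~2, so \(Bu\in\fu\).
Moreover \(\langle Bu,u'\rangle=-\langle u,u''\rangle=0\). Thus
\(\fu_1\) is stable under \(G_{H_2}^\circ\). By Lemma~\ref{lem:local},
this group contains an element of \(N\) that permutes the three
neighbours of \(H_2\) cyclically. The assertion follows.

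\smallskip\noindent
\emph{Step 4: conclusion.} The edge graphs of the tetrahedron and the
dodecahedron are connected and contain odd cycles. By Step~3 all the
\(\fu_j\) coincide, and by Step~2 they are zero.

For the cube, \(\fu_j\) equals \(\fu_1\) on one orbit and \(\fu_2\) on
the other. Suppose that there are non-zero vectors \(u\in\fu_1\) and
\(u'\in\fu_2\). Put \(X_0=\sigma_1(u)\) and \(Y_0=\sigma_2(u')\). Both
are non-zero, while \(\sigma_2(u)\) and \(\sigma_1(u')\) vanish. For each
\(j\ge3\), one of \(\sigma_j(u)\) and \(\sigma_j(u')\) vanishes. So
\eqref{eq:codazzi} gives \(T_j(X_0\otimes1)=0\) or
\(T_j(1\otimes Y_0)=0\). By complex conjugation, the same equation holds
with \(X_0^*\) or \(Y_0^*\).

Apply \eqref{eq:gauss} to the symmetric matrices
\(X=X_0X_0^*+X_0^*X_0\) and \(Y=Y_0Y_0^*+Y_0^*Y_0\). The right side is
zero. So is the sum over \(k\), since by Step~2 we may choose each
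\(u_k\) in \(\ker\sigma_1\) or in \(\ker\sigma_2\). As \(X\) and \(Y\)
have positive trace, \(\langle\nu_1,\nu_2\rangle=0\). This says that two
adjacent vertices of the cube are antipodal, a contradiction.
\end{proof}

\section{Polar discriminants}\label{sec:discriminants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove that \(\pi_G\) is surjective. Case \ref{case:stable},
including the statement about the section, is
Corollary~\ref{cor:stable}. In case \ref{case:weyl}, we may assume that
\(W\) is irreducible, by Lemma~\ref{lem:factors}.

If \(n=1\), then \(\Der_\bS^W\) is generated by the Euler field, which
lifts. If all reflections have order two, then all the \(k_H\) vanish by
Lemma~\ref{lem:shape}, and Proposition~\ref{prop:criterion} applies. The
remaining imprimitive groups are covered by
Proposition~\ref{prop:imprimitive}. By the Shephard--Todd classification,
we are left with
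\[
G_4,\ G_5,\ G_6,\ G_7,\ G_{14},\ G_{15},\ G_{20},\ G_{21},\
G_{25},\ G_{26},\ G_{32}.
\]
The data we use about them are in \cite[Appendices~B and~C]{OT}. All
their reflections have order two or three. So \(k_H\le1\), and \(k_H=0\)
unless \(m_H=3\) and \(\sigma_H\ne0\).

In \(G_{25}\), \(G_{26}\) and \(G_{32}\), the hyperplanes of order three
form a single orbit, and there is a parabolic subgroup \(G_4\). For these
three groups, and for \(G_4\) and \(G_{20}\),
Proposition~\ref{prop:three} therefore shows that all the \(k_H\) vanish.

The other six groups have rank two. A basis of \(\Der_\bS^W\) consists of
the Euler field and a field \(\theta\) of degree \(c_2\). In the table,
\(d_1\) is the smaller degree of a basic invariant, and the last row
lists the sizes of the orbits of lines \(H\) with \(m_H=3\).
\[
\begin{array}{c|cccccc}
W&G_5&G_6&G_7&G_{14}&G_{15}&G_{21}\\\hline
d_1&6&4&12&6&12&12\\
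c_2-1&6&8&12&18&24&48\\
\text{orbits}&4,\,4&4&4,\,4&8&8&20
\end{array}
\]
Put \(b_H=\theta(\alpha_H)/\alpha_H\). It suffices to find \(a\in\bR\),
homogeneous of degree \(c_2-1\), that agrees with \(b_H\) on each line
\(H\) with \(k_H=1\). Indeed, \(b_H-a\) is then \(W_H\)-invariant and
vanishes on \(H\), so it is divisible by \(\alpha_H^3\), and
Proposition~\ref{prop:criterion} applies. Since \(b_{wH}(wx)=b_H(x)\) for
\(w\in W\), this prescribes the value of \(a\) at one non-zero point for
each orbit of such lines.

If \(W\ne G_7\), there is at most one such orbit; for \(G_5\) this is
Proposition~\ref{prop:three}. A non-zero invariant vanishing on the orbit
has degree at least three times its size. So the basic invariant \(f_1\)
of degree \(d_1\) does not vanish there, and we take for \(a\) a multiple
of \(f_1^{(c_2-1)/d_1}\). If \(W=G_7\), the products of the
\(\alpha_H^3\) over the two orbits are invariants of degree \(12\). Each
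vanishes on exactly one of the two orbits, and we take for \(a\) a linear
combination of them. This completes the proof of surjectivity.

The splitting now follows as in \cite[\S5]{BFM}. Restriction to \(\bR\)
maps \(\Der_\bU(-\log\Delta)\) to the kernel of the map
\(\bU\otimes_\bR\Der_\bR\to\bU/(\Delta)\) given by evaluation at
\(\delta\). By flatness, this kernel is
\(\bU\otimes_\bR\Der_\bR(-\log\delta)\). We obtain an exact sequence
\[
0\to\Der_\bU^\chi\to\Der_\bU(-\log\Delta)\to
\bU\otimes_\bR\Der_\bR(-\log\delta).
\]
Its last term is \(\bigoplus_{c\in\Coexp(V)}\bU(-c)\). Homogeneous
invariant lifts of a homogeneous basis of \(\Der_\bR(-\log\delta)\) are
logarithmic along \(\Delta\), and they define a section of the last map.
\end{proof}

\begin{remark}\label{rem:open}
We have not proved that \(\pi_G\) is surjective for every polar
representation. By Lemma~\ref{lem:factors}, Theorem~\ref{thm:main} and
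Proposition~\ref{prop:vertex}, if there is a counterexample, then there
is one of rank two with the following properties. Its Weyl group is one
of the eight groups in \ref{case:weyl}, it is not stable, and it is
spanned both by \(G\fh\) and by \(G\fu\). We do not know whether a polar
representation with these properties exists.
\end{remark}

\section{Applications to free divisors and stable gradings}
\label{sec:free}

\subsection{The freeness criterion}

Once lifts are available, the implication from \ref{free2} to
\ref{free1} follows the pattern of the lifting theorems of Buchweitz and
Pike \cite{BP}. For semisimple \(G\), the equivalence of \ref{free2} and
\ref{free3} is close to Knop's results on the degrees of basic invariants
\cite{Knop}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose first that \(Z\) is finite, without assuming that \(V\) is
essential. By \ref{P3}, we have \(\fu=0\). So \(V\) is stable,
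\(\ell=n+\dim G\), and \(\psi\) is injective. The modules
\(\im\psi\subseteq\Der_\bU^\chi\) both have rank \(\dim G\). We show that
each of \ref{free2} and \ref{free3} is equivalent to
\begin{equation}\label{eq:vertical}
\im\psi=\Der_\bU^\chi .
\end{equation}

The module \(\Der_\bU/\Der_\bU^\chi\) is torsion-free, so
\(\Der_\bU^\chi/\im\psi\) is the torsion submodule of \(\coker\psi\). An
irreducible \(h\in\bU\) is a zero divisor on \(\coker\psi\) exactly when
\(\psi\) fails to be injective modulo \(h\). This means that all points
of the hypersurface \(h=0\) have infinite stabilizer. So
\eqref{eq:vertical} is equivalent to \ref{free2}.

Let \(\theta_1,\dots,\theta_n\) be a homogeneous basis of
\(\Der_\bS^W\). Consider the \(\ell\) fields given by a basis of
\(\psi(\fg)\) and by
\(\widetilde\theta_1,\dots,\widetilde\theta_n\). By
Theorem~\ref{thm:main}, they are independent, and they form a basis of
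\(\Der_\bU(-\log\Delta)\) if and only if \eqref{eq:vertical} holds. Their
determinant is a non-zero multiple of the equation of \(D_\red\), and it
has degree \(\dim G+|\cA|\). By Saito's criterion, \eqref{eq:vertical} is
equivalent to \ref{free3}.

Each of \ref{free2} and \ref{free3} forces \(Z\) to be finite. Hence, for
any polar representation, these two conditions are equivalent, and they
imply \ref{free1} together with the description of the basis.

Now let \(V\) be essential, and assume \ref{free1}. The logarithmic
fields of degree zero are the vectors \(v\) with \(\partial_v\Delta=0\),
and they form a \(G\)-submodule of \(V\). For such a vector, \(\delta\)
is invariant under translation by \(\pr_\fh(v)\). So \(\pr_\fh(v)\) lies
on every reflecting hyperplane, that is, in \(\fh^W=V^G=0\). The
submodule is thus orthogonal to \(G\fh\), and hence is zero.

It follows that \(\Der_\bU(-\log\Delta)\) starts in degree one. As
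\(\fg\) acts faithfully, the image under \(\psi\) of a basis of \(\fg\)
is part of a minimal homogeneous system of generators, which is a basis.
The members of a basis are linearly independent at every point outside
\(D\). Evaluating at a point of \(\fh^\reg\) gives \(\fz=0\). So \(Z\) is
finite and \(V\) is stable. By Theorem~\ref{thm:main},
\(\Der_\bU^\chi\) is a graded direct summand of a free module. It is
therefore free, of rank \(\dim G\). It contains \(\psi(\fg)\) in its
lowest degree, so \eqref{eq:vertical} holds.
\end{proof}

\begin{example}
Let \(\mathrm{SL}_k\) act on \(k\times k\) matrices by left
multiplication, with \(k\ge2\). This representation is essential, stable
and polar, with \(Z\) trivial and \(\Delta=\det\).
Theorem~\ref{thm:main} applies. However \(\dim G+|\cA|=k^2\ne k\), so
\(D\) is not free. Thus finiteness of the generic stabilizer is not
enough in \ref{free2}.
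\end{example}

\subsection{Stable periodic gradings}

The degree-one part of a periodically graded semisimple Lie algebra is a
visible polar representation of the connected degree-zero group; see
\cite{Vinberg} and \cite[Proposition~2.11]{BFM}. The grading is
\emph{stable} if this representation is stable with finite generic
stabilizer.

\begin{proof}[Proof of Corollary~\ref{cor:gradings}]
We use the dimension count of \cite[Lemma~2.9]{BFM}. By
Lemma~\ref{lem:regular}, an orbit with infinite stabilizer lies over the
branch divisor, which has dimension \(n-1\). Such an orbit has dimension
at most \(\ell-n-1\), and each fibre of \(\chi\) contains finitely many
of them. So their union has dimension at most \(\ell-2\), and
\ref{free2} holds. As seen in the previous proof, this gives the
conclusion whether or not \(V\) is essential.
\end{proof}

\begin{example}
Consider the stable grading of order six of \(\fe_8\), for which
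\(\dim G=40\), \(\dim V=44\) and \(W=G_{32}\). It is observed in
\cite[Remark~5.7]{BFM} that \(\Delta\), which has degree \(120\), is not
reduced. The group \(G_{32}\) has \(40\) reflecting hyperplanes and
coexponents \(1,7,13,19\). By Corollary~\ref{cor:gradings}, \(D_\red\) is
a free divisor of degree \(80\) in \(\CC^{44}\), and
\[
\Der_\bU(-\log\Delta)\simeq
\bU(-1)^{41}\oplus\bU(-7)\oplus\bU(-13)\oplus\bU(-19).
\]
\end{example}

\end{document}
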